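\documentclass[11pt,leqno]{article}
\usepackage{amsmath, amsthm, amssymb}
\usepackage[T1]{fontenc}
\usepackage{fullpage}
\usepackage[colorlinks=true, linkcolor=blue, citecolor=red]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{fact}[theorem]{Fact}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb E}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title{An orthogonality approach to strong natural boundaries}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Dostoglou and Valettas proved that a power series with independent, asymptotically anti-concentrated coefficients almost surely has a strong natural boundary, with respect to any test function. We give a short, self-contained proof. Rogozin's inequality, on which the original argument rests, is replaced by Bessel's inequality for a truncation of the sum. The argument needs a weaker hypothesis, which is optimal up to a deterministic perturbation, and it shows that the series tends to infinity almost everywhere along a fixed sequence of circles.
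\end{abstract}

\tableofcontents

\section{Introduction}

A holomorphic function $f$ on the unit disc has a natural boundary when it continues across no arc of the unit circle. Breuer and Simon \cite{BS} call the boundary \emph{strong} when the integrals $\int_I|f(re^{i\theta})|\,d\theta$, $0<r<1$, are unbounded for every arc $I$. More generally, following \cite{DV}, a \emph{test function} is a non-decreasing, unbounded $\psi:[0,\infty)\to[0,\infty)$, and the circle is a \emph{$\psi$-strong natural boundary}, or $\psi$-(SNB), for $f$ if
\begin{align}
\sup_{0<r<1}\int_I\psi(|f(re^{i\theta})|)\,d\theta=\infty\quad\text{for every arc } I\subset(0,2\pi).
\end{align}
The choice $\psi=\log^+$ excludes $f$ from the Nevanlinna class, even locally.

Natural boundaries of random series are a classical subject, for which we refer to \cite{Kah}. Ryll-Nardzewski \cite{RN} showed that a series with independent coefficients has one after a suitable deterministic series is subtracted. Breuer and Simon \cite[Theorem 6.1]{BS} obtained a strong natural boundary for independent, uniformly bounded coefficients whose variances do not tend to zero. Dostoglou and Valettas removed all moment assumptions. In terms of L\'evy's concentration function
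\begin{align}
Q(\xi,t):=\sup_{x\in\mathbb R}P(x\le\xi\le x+t),
\end{align}
their main result \cite[Theorem 3.3]{DV} is the following.

\begin{theorem}[Dostoglou, Valettas, 2025]\label{thm:DV}
Let $F(z)=\sum_{k=0}^\infty X_kz^k$ have independent real coefficients and, almost surely, radius of convergence $1$. Assume that
\begin{align}\label{eq:DV}
\sum_{k=0}^\infty t_k^2\,\bigl(1-Q(X_k,t_k)\bigr)=\infty
\end{align}
for some bounded sequence of numbers $t_k\ge0$. Then, for each test function $\psi$, the unit circle is almost surely a $\psi$-(SNB) for $F$.
\end{theorem}

The proof in \cite{DV}, which is the only one we know of, applies Rogozin's inequality to the partial sums of $F$ and passes to the limit. A lemma on mixtures carries the resulting small-ball bound over to averages on an arc, and the Borel--Cantelli lemma is then used for each arc in a countable base. Most of the difficulty lies in Rogozin's inequality, which is quoted there. Its standard proofs go through Sperner-type combinatorics \cite{Rog} (see \cite{Jus} for a sharp form) or through characteristic functions \cite{Ess66, Ess68}.

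Here we prove Theorem \ref{thm:DV} from first principles. The idea is to truncate a sum $S$ of independent variables at height $L+1$. On the event $|S|\le L$ the truncated sum responds to a change in any one summand, always in the direction of that change. If this event is likely, the truncated sum therefore has a sizable projection on the functions of each summand. These projections are mutually orthogonal and the truncated sum is bounded, so the event must be unlikely. One application of Tonelli's theorem then treats all arcs and all test functions together. This gives more than was asked for:

\begin{theorem}\label{thm:intro}
Under the assumptions of Theorem \ref{thm:DV} there are deterministic radii $r_n\uparrow1$ such that, almost surely, $|F(r_ne^{i\theta})|\to\infty$ for almost every $\theta$.
\end{theorem}

Both statements are contained in Theorem \ref{thm:main} below. Its whole proof consists of Fact \ref{fct:v}, Lemma \ref{lem:sb}, and the few lines that follow its statement.

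Several ingredients are borrowed. From \cite{DV} we keep the plan of bounding small-ball probabilities of $\re F(z)$ and $\im F(z)$ and then choosing a sparse sequence of radii. Passing from a fixed angle to almost every angle by exchanging integrals goes back to Paley and Zygmund \cite{PZ}. The \emph{statement} of Lemma \ref{lem:sb} is, up to the constant, a case of Esseen's form \cite{Ess68} of the Kolmogorov--Rogozin inequality. Our proof of it combines H\'ajek's projection \cite{Haj} with the truncation used for concentration bounds in Stein's method \cite{CS}. Monotonicity and orthogonality interact in the same way in the $\sqrt n$ bound for the total influence of a monotone Boolean function \cite[Chapter 2]{OD} and in the variance bounds of Newman and Piza \cite{NP}. We have not seen the lemma proved in this way elsewhere.

Section \ref{s:main} contains the main theorem and shows in what sense its hypothesis is optimal. Sections \ref{s:sym}--\ref{s:log} are not needed for Theorem \ref{thm:DV}. They deduce three further results of \cite{DV}, on symmetric coefficients, bounded coefficients and logarithmic integrals, each of which had its own argument there. The tools are prepared in Section \ref{s:prelim}.

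\section{Preliminaries}\label{s:prelim}

\subsection{Notation}

The open unit disc is $\mathbb D$. The Hardy space $H^2$ consists of the series $\sum_kc_kz^k$ with $\sum_k|c_k|^2<\infty$. We write $a\wedge b=\min\{a,b\}$ and $\log^\pm t=\max\{\pm\log t,0\}$. Random variables may be complex unless they are said to be real, and $\Var[\xi]=\E|\xi-\E\xi|^2$. When a random power series $F$ converges in $\mathbb D$ almost surely, we discard the exceptional null event. Then $F(\omega;z)$ is jointly measurable, being the pointwise limit of its partial sums.

\subsection{Probabilistic tools}

We measure the spread of a coefficient by a quantity that requires no moments.

\begin{definition}[Censored variance]
For a random variable $\xi$ let
\begin{align}
v(\xi):=\inf_{x\in\mathbb C}\E\bigl[1\wedge|\xi-x|^2\bigr].
\end{align}
If $\xi$ is real, restricting to real $x$ does not change the infimum.
\end{definition}

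\begin{fact}\label{fct:v}
(a) If $a\in\mathbb C$ and $|a|\le1$, then $v(\re(a\xi))+v(\im(a\xi))\ge v(a\xi)\ge|a|^2v(\xi)$.

\noindent (b) If $\xi$ is real and $t\ge0$, then $v(\xi)\ge\bigl(1\wedge\frac{t^2}{4}\bigr)\bigl(1-Q(\xi,t)\bigr)$.
\end{fact}

\begin{proof}
For $s,s'\ge0$ we have $(1\wedge s)+(1\wedge s')\ge1\wedge(s+s')$ and $1\wedge(|a|^2s)\ge|a|^2(1\wedge s)$, which give (a). Part (b) holds because $P(|\xi-x|>t/2)\ge1-Q(\xi,t)$ for every real $x$.
\end{proof}

\begin{lemma}[Small-ball estimate]\label{lem:sb}
Let $S=\sum_{k=0}^\infty\xi_k$ be an a.s.\ convergent series of independent real random variables. Let $L>0$ and $p=P(|S|\le L)$. Then
\begin{align}
\sum_{k=0}^\infty p^2\,v(\xi_k)\le2(L+1)^2.
\end{align}
\end{lemma}

\begin{proof}
Let $g(s)$ be the point of $[-L-1,L+1]$ nearest to $s\in\mathbb R$. The function $g$ is non-decreasing and is the identity on that interval, so
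\begin{align}\label{eq:g}
|g(s+u)-g(s)|\ge(1\wedge|u|)\,\mathbf 1_{\{|s|\le L\}},\qquad s,u\in\mathbb R.
\end{align}
Put $R_k=\sum_{j\ne k}\xi_j$ and define
\[
h_k(x)=\E\,g(R_k+x),\qquad p_k(x)=P(|R_k+x|\le L).
\]
Since $R_k$ is independent of $\xi_k$, we have $h_k(\xi_k)=\E[g(S)\mid\xi_k]$ and $\E\,p_k(\xi_k)=p$.

Fix real $x,y$. By monotonicity, $g(R_k+y)-g(R_k+x)$ is either always $\ge0$ or always $\le0$. Hence nothing cancels in its expectation, and \eqref{eq:g} yields
\[
|h_k(y)-h_k(x)|=\E\,|g(R_k+y)-g(R_k+x)|\ge(1\wedge|y-x|)\,p_k(x).
\]
Square this and integrate against the law $\mu_k$ of $\xi_k$, first in $y$ and then in $x$. For the centered variable $Z_k=h_k(\xi_k)-\E\,g(S)$ we obtain
\begin{align}\label{eq:lower}
2\,\E Z_k^2=\iint|h_k(y)-h_k(x)|^2\,d\mu_k(y)\,d\mu_k(x)\ge v(\xi_k)\int p_k^2\,d\mu_k\ge v(\xi_k)\,p^2.
\end{align}
The $Z_k$ are independent and centered, hence orthogonal, and conditioning on $\xi_k$ gives $\E[g(S)Z_k]=\E Z_k^2$. Thus we have Bessel's inequality: for every $N$,
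\begin{align}\label{eq:bessel}
\sum_{k=0}^N\E Z_k^2=\E\,g(S)^2-\E\Bigl(g(S)-\sum_{k=0}^NZ_k\Bigr)^2\le(L+1)^2.
\end{align}
Together, \eqref{eq:lower} and \eqref{eq:bessel} prove the lemma.
\end{proof}

\section{Main Results}

Throughout this section $\{X_k\}_{k=0}^\infty$ are independent random variables, and $F(z)=\sum_{k=0}^\infty X_kz^k$ is assumed to converge in $\mathbb D$ almost surely.

\subsection{Anti-concentrated coefficients}\label{s:main}

\begin{theorem}\label{thm:main}
Suppose that the $X_k$ are real and satisfy \eqref{eq:DV} for a bounded sequence $t_k\ge0$, or, more generally, that
\begin{align}\label{eq:div}
\sum_{k=0}^\infty v(X_k)=\infty.
\end{align}
Then there are deterministic radii $r_n\uparrow1$ such that, almost surely,
\begin{align}\label{eq:ae}
|F(r_ne^{i\theta})|\to\infty\quad\text{for almost every }\theta\in(0,2\pi).
\end{align}
On this event, for every test function $\psi$ and every set $I\subset(0,2\pi)$ of positive measure,
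\begin{align}\label{eq:psi}
\lim_{n\to\infty}\int_I\psi(|F(r_ne^{i\theta})|)\,d\theta=\infty.
\end{align}
In particular, almost surely, $F$ has radius of convergence $1$ and the unit circle is a $\psi$-(SNB) for all $\psi$.
\end{theorem}

\begin{proof}
If $T=\sup_kt_k<\infty$, then $1\wedge(t_k^2/4)\ge t_k^2/(4+T^2)$. So \eqref{eq:DV} implies \eqref{eq:div}, by Fact \ref{fct:v}(b).

Assume \eqref{eq:div}. Then $V(r):=\sum_kv(X_k)r^{2k}$ is finite for $r<1$ and tends to infinity as $r\uparrow1$. Fix $z\in\mathbb D$ and $L>0$. The event $\{|F(z)|\le L\}$ is contained in both $\{|\re F(z)|\le L\}$ and $\{|\im F(z)|\le L\}$. Apply Lemma \ref{lem:sb} to $\sum_k\re(X_kz^k)$ and to $\sum_k\im(X_kz^k)$, and add the two bounds. By Fact \ref{fct:v}(a),
\begin{align}\label{eq:sbF}
P(|F(z)|\le L)^2\;V(|z|)\le4(L+1)^2.
\end{align}
Choose $r_n\uparrow1$ with $V(r_n)\ge n^6$. By Tonelli's theorem and \eqref{eq:sbF} with $L=n$,
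\begin{align}\label{eq:tonelli}
\E\int_0^{2\pi}\sum_{n=1}^\infty\mathbf 1_{\{|F(r_ne^{i\theta})|\le n\}}\,d\theta\le2\pi\sum_{n=1}^\infty\frac{2(n+1)}{n^3}<\infty.
\end{align}
Hence, almost surely, the sum of indicators is finite for almost every $\theta$, which proves \eqref{eq:ae}. Since $\psi\ge0$ and $\psi(t)\to\infty$ as $t\to\infty$, Fatou's lemma turns \eqref{eq:ae} into \eqref{eq:psi}.
\end{proof}

Theorems \ref{thm:DV} and \ref{thm:intro} are now proved. Condition \eqref{eq:div} is unaffected by adding constants to the coefficients, and among conditions with this invariance it is the weakest possible. This follows from the next alternative, in the spirit of \cite{RN}, because a function in $H^2$ has bounded integral means.

\begin{proposition}
If \eqref{eq:div} holds, then for each deterministic holomorphic $f$ on $\mathbb D$ the unit circle is a.s.\ a $\psi$-(SNB) for $F-f$, for all $\psi$. If \eqref{eq:div} fails, there is a deterministic holomorphic $f$ on $\mathbb D$ with $F-f\in H^2$ a.s.
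\end{proposition}

\begin{proof}
The first assertion is Theorem \ref{thm:main} for $F-f$. For the second, pick $c_k$ with $\E[1\wedge|X_k-c_k|^2]\le v(X_k)+2^{-k}$. Then $\sum_k(1\wedge|X_k-c_k|^2)$ has finite expectation, and so $\sum_k|X_k-c_k|^2<\infty$ a.s. The series $f(z)=\sum_kc_kz^k$ converges in $\mathbb D$, since a.s.\ both $F$ and $F-f$ do.
\end{proof}

\subsection{Symmetric coefficients}\label{s:sym}

The strong natural boundary in \cite[Theorem 3.11]{DV} can be obtained without a reduction to Rademacher series.

\begin{corollary}
If the $X_k$ are symmetric and $\sum_k|X_k|^2=\infty$ a.s., then the conclusions of Theorem \ref{thm:main} hold.
\end{corollary}

\begin{proof}
For any $x$ we have $|X_k|\le\max\{|X_k-x|,|X_k+x|\}$, and the two variables on the right have the same law. Hence $\E[1\wedge|X_k|^2]\le2v(X_k)$. As $\sum_k(1\wedge|X_k|^2)=\infty$ a.s., taking expectations gives \eqref{eq:div}.
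\end{proof}

\subsection{Bounded coefficients}

For uniformly bounded coefficients the series of variances may diverge while \eqref{eq:DV} fails \cite[Example 3.13]{DV}. This case is treated in \cite[Theorem 3.14 and Proposition 3.15]{DV} by means of the Berry--Esseen theorem. It is already covered by \eqref{eq:div}, which is thus strictly weaker than \eqref{eq:DV}.

\begin{corollary}
Suppose that $\sum_k\Var[X_k]=\infty$ and that, for some $K\ge1$ and all $k$,
\[
\E|X_k-\E X_k|^3\le K\Var[X_k]<\infty.
\]
Then the conclusions of Theorem \ref{thm:main} hold. The displayed condition, and the convergence of $F$ in $\mathbb D$, are automatic if the $X_k$ are uniformly bounded.
\end{corollary}

\begin{proof}
Let $Y=X_k-X_k'$, where $X_k'$ is an independent copy of $X_k$. Then $\E|Y|^2=2\Var[X_k]$, and the triangle inequality gives $\E|Y|^3\le8K\Var[X_k]$ and $\E[1\wedge|Y|^2]\le4v(X_k)$. Considering separately $|Y|\le8K$ and $|Y|>8K$, we see that
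\[
|Y|^2\le64K^2\,(1\wedge|Y|^2)+\frac{|Y|^3}{8K}.
\]
Taking expectations yields $\Var[X_k]\le256K^2v(X_k)$, and \eqref{eq:div} follows. If $|X_k|\le M$ for all $k$, we may take $K=\max\{1,2M\}$.
\end{proof}

\subsection{Logarithmic integrals on arcs}\label{s:log}

The logarithm is not a test function, since it takes negative values. One coefficient with a bounded density is enough to control them.

\begin{corollary}\label{cor:log}
Assume \eqref{eq:div}, and that $Q(\re X_0,t)\le bt$ for some $b>0$ and all $t>0$. Then, almost surely, for every arc $I$,
\begin{align}\label{eq:log}
\sup_{0<r<1}\int_I\log|F(re^{i\theta})|\,d\theta=\infty.
\end{align}
\end{corollary}

\begin{proof}
Conditioning on $X_1,X_2,\ldots$ gives $P(|F(z)|\le s)\le Q(\re X_0,2s)\le2bs$ for $z\in\mathbb D$ and $s>0$. Therefore
\[
\E\log^-|F(z)|=\int_0^\infty P(|F(z)|<e^{-u})\,du\le2b.
\]
By Tonelli's theorem and Fatou's lemma, $\liminf_n\int_0^{2\pi}\log^-|F(r_ne^{i\theta})|\,d\theta$ is a.s.\ finite. On the other hand, $\int_I\log^+|F(r_ne^{i\theta})|\,d\theta\to\infty$ by \eqref{eq:psi}. Subtracting gives \eqref{eq:log}.
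\end{proof}

This contains \cite[Theorem 3.19]{DV}, where the $X_k$ are real and centered, have uniformly bounded second moments, and all satisfy $Q(X_k,t)\le bt$. Indeed, the moment bound makes $F$ converge in $\mathbb D$ a.s., and \eqref{eq:DV} holds with $t_k=1/(2b)$.

\section{Further remarks}

The bound \eqref{eq:sbF} is uniform in the argument of $z$. Consequently, Lebesgue measure in \eqref{eq:tonelli}, and hence in \eqref{eq:ae} and \eqref{eq:psi}, may be replaced by any fixed finite Borel measure on the circle, with the same radii. In particular, $F$ is almost surely unbounded on any prescribed radius.

We do not know whether \eqref{eq:div} alone implies \eqref{eq:log}. When $I$ is the whole circle, Jensen's formula identifies \eqref{eq:log} with the failure of the Blaschke condition for the zeros of $F$. For symmetric coefficients this failure is a theorem of Nazarov, Nishry and Sodin \cite{NNS}, and a related question for general coefficients is raised in \cite[Section 4]{DV}. Lemma \ref{lem:sb} does not answer it, because its bound does not tend to zero with $L$.

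\end{document}
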